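# A short proof that the uncountability of ℝ is unprovable in $\mathsf Z_2^\omega$ with quantifier-free choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normann and Sanders showed that $\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{0,1}$ does not prove that there is no injection from $[0,1]$ to $\mathbb N$. Their proof uses Kleene's schemes S1–S9, stage comparison, Gandy selection and $V=L$. We give a proof that uses only oracle Turing machines, Zorn's lemma and the Tarski–Vaught test. Our model also satisfies quantifier-free choice in all finite types, which strengthens the best known form of the theorem.

## 1. Introduction

### The theorem

We work with Kohlenbach's system $\mathsf{RCA}_0^\omega$ [5]. Its types are $0$ (the natural numbers) and $\sigma\to\tau$, and the pure type $n+1$ is $n\to0$. Atomic formulas compare terms of type $0$. Equality at higher types is defined pointwise.

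The axioms are basic arithmetic, the equations for the combinators $K,S$ and the recursor $R_0$, extensionality, quantifier-free induction, and $\mathsf{QF\text{-}AC}^{1,0}$. Here $\mathsf{QF\text{-}AC}^{\sigma,\tau}$ is the scheme
$$\forall x^\sigma\,\exists y^\tau A(x,y)\ \to\ \exists \Phi^{\sigma\to\tau}\,\forall x^\sigma A(x,\Phi(x))$$
for quantifier-free $A$, with parameters of any type.

The system $\mathsf Z_2^\omega$ adds, for each $k$, a functional deciding $\Sigma^1_k$ formulas. Each of these axioms is an instance of
$$\exists T^2\le 1\ \ \forall f^1\,\big(T(f)=0\leftrightarrow\theta(f)\big),\tag{C}$$
where $\theta(f)$ is a formula of second-order arithmetic, written with function variables. We shall verify all instances of (C). The system $\mathsf Z_2^\Omega$ is $\mathsf{RCA}_0^\omega$ plus the axiom $(\exists^3)$, which provides a functional deciding, for each $X^2$, whether $\exists f^1\,(X(f)=0)$.

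As in [5, 7], every $f\in\mathbb N^{\mathbb N}$ represents a real, and equality of reals $=_{\mathbb R}$ is an arithmetical equivalence relation. A map from reals to $\mathbb N$ is an object of type 2 that respects $=_{\mathbb R}$. The principle $\mathsf{NIN}$ says:

> For every $Y:[0,1]\to\mathbb N$ there are $x,y\in[0,1]$ with $x\ne_{\mathbb R}y$ and $Y(x)=Y(y)$.

**Theorem 1** (Normann–Sanders).

1. *$\mathsf Z_2^\omega+\mathsf{QF\text{-}AC}^{0,1}$ does not prove $\mathsf{NIN}$. This remains true after adding $\mathsf{QF\text{-}AC}^{\sigma,1}$ for every $\sigma$.*
2. *$\mathsf Z_2^\Omega$ proves $\mathsf{NIN}$, even without $\mathsf{QF\text{-}AC}^{0,1}$.*

This is the main theorem of [7] (Theorem 3.2 there), together with its 2026 extension to $\mathsf{QF\text{-}AC}^{\sigma,1}$ [8, §2.2]. The difficulty lies in part 1.

### The known proof

The only proof of part 1 that I know is the one in [7], which is presented again and extended in [8]. Its model is built from the functions that are S1–S9 computable in the comprehension functionals. It relies on:

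- Kleene's S1–S9 computability over general type structures, with its substitution theorem;
- Gandy's stage comparison theorem, and the selection theorem derived from it;
- the extension of a class of functionals to a Kleene-closed structure, and then to all finite types;
- the assumption $V=L$ and the resulting $\Delta^1_2$ well-ordering of the reals.

### What is new

Section 2 proves Theorem 1 without any of these tools. We need no selection theorem, because we put selection into the oracle. We grow a partial oracle together with a well-ordered list of its total programs, and let the oracle answer the question "which program on the list is the first to pass this test?" A correct answer stays correct when the list is extended at the end, so Zorn's lemma applies. This one operation gives both the choice axioms and the injection.

Section 3 is not needed for Theorem 1. It shows that the same model satisfies $\mathsf{QF\text{-}AC}^{\sigma,\tau}$ for **all** $\sigma,\tau$. To my knowledge this is new; it is remarked in [8, §2.2] that the argument there does not extend beyond $\tau=1$. Section 3 also gives short proofs of the two companion hardness results of [7], on S1–S9 computability and on bijections.

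### Credit

The idea of sending a real to one of its programs is used in [7], and earlier, in an intuitionistic setting, by Bauer [1]. A partial oracle that evaluates a given functional on its own total functions, as in clause (a) below, appears in Faber and van Oosten [2]. The new ingredient is the list, with clause (b). The type structure in Step 2 is Kreisel's hereditarily effective operations (see [10]), relativised to our oracle. As in [7], the metatheory is ZFC.

## 2. Proof of Theorem 1

### Step 1. The oracle

Let $p$ be a partial function from $\mathbb N$ to $\mathbb N$. Write $\varphi^p_e$ for the partial function computed by the $e$-th Turing machine with oracle $p$. When the machine asks a question $q$, it receives the answer $p(q)$; if $p(q)$ is undefined, it diverges. The usual universal machine and s-m-n theorem work unchanged, and
$$p\subseteq p'\ \Longrightarrow\ \varphi^p_e\subseteq\varphi^{p'}_e.\tag{1}$$
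We code finite tuples by numbers.

**Lemma 2.** *Let $F_0,F_1,\ldots$ be any maps $\mathbb N^{\mathbb N}\to\mathbb N^{\mathbb N}$. There are a partial function $p$ and a well-ordering $\prec$ of $L=\{e:\varphi^p_e\text{ is total}\}$ such that, for all $k,n,c,e$:*

*(a) If $e\in L$, then $p$ answers the question $\langle0,k,e,n\rangle$ with $F_k(\varphi^p_e)(n)$.*

*(b) If $e\in L$, $\varphi^p_c(e)=0$, and $\varphi^p_c(d)=1$ for all $d\prec e$, then $p$ answers the question $\langle1,c\rangle$ with $e$.*

*Proof.* A *state* is a pair $(p,L)$, where $p$ is a partial function and $L$ is a well-ordered set consisting of *some* indices $e$ for which $\varphi^p_e$ is total. Put $(p,L)\le(p',L')$ if $p\subseteq p'$ and $L$ is an initial segment of $L'$.

Let $\Gamma(p,L)$ be the set of question–answer pairs that (a) and (b) demand for this $p$ and $L$. It is a partial function, since for each $c$ at most one $e$ meets the hypothesis of (b). The operator $\Gamma$ is monotone: in a larger state, convergent computations keep their values by (1), and members of $L$ acquire no new predecessors.

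Call a state *sound* if $p\subseteq\Gamma(p,L)$. The empty state is sound. The union of a chain of sound states is a state, and it is sound by monotonicity. By Zorn's lemma there is a maximal sound state $(p,L)$.

By monotonicity, $(\Gamma(p,L),L)$ is a sound state above $(p,L)$. Hence $p=\Gamma(p,L)$, which gives (a) and (b). If $\varphi^p_e$ were total with $e\notin L$, then appending $e$ to $L$ would give a larger sound state. So $L$ contains all total indices. ∎

List as $\psi_0(f,g),\psi_1(f,g),\ldots$ the formulas of second-order arithmetic whose free variables are among $f,g$. Choose Skolem functions $F_k$ for the standard model $(\mathbb N,\mathbb N^{\mathbb N})$, so that for every $f$,
$$\exists g\,\psi_k(f,g)\ \to\ \psi_k(f,F_k(f)).$$
Fix $p$, $L$ and $\prec$ as in Lemma 2 for these $F_k$. From now on all machines use the oracle $p$, and we write $\varphi_e$ for $\varphi_e^p$.

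### Step 2. The model

Define sets $M_\sigma$, and numerical codes for their elements, by recursion on $\sigma$.

- $M_0=\mathbb N$, and each number is its own code.
- A number $e$ codes a function $\Phi:M_\sigma\to M_\tau$ if, whenever $a$ codes $x\in M_\sigma$, the value $\varphi_e(a)$ is defined and codes $\Phi(x)$. The set $M_{\sigma\to\tau}$ consists of the functions that have a code.

Thus $M_1=\{\varphi_e:e\in L\}$, and the codes of $f\in M_1$ are its indices. The s-m-n theorem gives:

> $(*)$ A function $M_{\sigma_1}\times\dots\times M_{\sigma_r}\to M_\tau$ belongs to $M$, in curried form, if some machine computes a code of its value from any codes of its arguments.

This applies to the arithmetic operations. It also applies to $Kxy=x$, to $Sxyz=xz(yz)$ and to the recursors of all types, since these are computed by repeatedly applying codes to codes. Extensionality holds because the objects of higher type are actual functions. Induction holds because $M_0=\mathbb N$. So $M$ satisfies all axioms of $\mathsf{RCA}_0^\omega$ except possibly $\mathsf{QF\text{-}AC}^{1,0}$, which is checked in Step 4.

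Call a relation on $M$ *decidable* if its characteristic function is in $M$. By $(*)$, quantifier-free formulas with parameters in $M$ define decidable relations.

### Step 3. Comprehension

By (a) and $(*)$, each $F_k$ restricts to an element of $M_{1\to1}$. In particular, $M_1$ is closed under all the Skolem functions. Finitely many parameters from $\mathbb N$ and $M_1$ can be merged into one element of $M_1$. So, by the Tarski–Vaught test, $(\mathbb N,M_1)$ is an elementary submodel of $(\mathbb N,\mathbb N^{\mathbb N})$.

Given $\theta$, let $\psi_k$ be the formula $g(0)\le1\wedge(g(0)=0\leftrightarrow\theta(f))$. Then $T(f)=F_k(f)(0)$ defines an element of $M_2$ that decides whether $\theta(f)$ is true. By elementarity, it also decides whether $\theta(f)$ holds in $M$. Thus $M$ satisfies (C). In particular, $=_{\mathbb R}$ is decidable.

### Step 4. Choice and the injection

**Lemma 3.** *Let $A\subseteq M_\sigma\times M_1$ be decidable, and suppose that for every $x\in M_\sigma$ there is $f\in M_1$ with $A(x,f)$. Put*
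$$E_A(x)=\text{the $\prec$-first } e\in L\text{ such that }A(x,\varphi_e).$$
*Then $E_A\in M_{\sigma\to0}$, and the map $x\mapsto\varphi_{E_A(x)}$ is in $M_{\sigma\to1}$.*

*Proof.* From any code of $x$, use s-m-n to compute an index $c$ such that, for all $e\in L$, the value $\varphi_c(e)$ is $0$ if $A(x,\varphi_e)$ holds and $1$ otherwise. Ask the oracle $\langle1,c\rangle$. By (b), the answer is $E_A(x)$. This number codes itself at type $0$, and it codes $\varphi_{E_A(x)}$ at type $1$. ∎

The second map in Lemma 3 witnesses $\mathsf{QF\text{-}AC}^{\sigma,1}$. To obtain $\mathsf{QF\text{-}AC}^{\sigma,0}$ for a formula $A(x,n)$, apply this to $A(x,f(0))$ and evaluate at $0$. Hence $M$ satisfies $\mathsf Z_2^\omega$ and every $\mathsf{QF\text{-}AC}^{\sigma,1}$.

Now apply Lemma 3 to the relation $x=_{\mathbb R}f$. It shows that $M_2$ contains the functional
$$Y(x)=\text{the $\prec$-first } e\in L\text{ such that }x=_{\mathbb R}\varphi_e .$$
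If $x=_{\mathbb R}y$, then $Y(x)=Y(y)$. Conversely, if $Y(x)=Y(y)=e$, then $x=_{\mathbb R}\varphi_e=_{\mathbb R}y$. So, in $M$, the functional $Y$ is an injection from the reals to $\mathbb N$, and $\mathsf{NIN}$ fails. This proves part 1.

### The positive half

Part 2 is Cantor's diagonal argument. Work in $\mathsf Z_2^\Omega$, and let $Y:[0,1]\to\mathbb N$. Put
$$r(f)=\sum_{i\ge0}2\min(f(i),1)\,3^{-i-1}\in[0,1].$$
By $(\exists^3)$ there is a binary sequence $g$ such that, for all $n$,
$$g(n)=1\ \leftrightarrow\ \exists f\,\big(Y(r(f))=n\wedge f(n)=0\big).$$
Let $n=Y(r(g))$. If $g(n)=0$, then $f=g$ satisfies the right-hand side, a contradiction. So $g(n)=1$, and there is $f$ with $Y(r(f))=Y(r(g))$ and $f(n)=0$. Then $|r(f)-r(g)|\ge3^{-n-1}$, so $r(f)$ and $r(g)$ witness $\mathsf{NIN}$.

This completes the proof of Theorem 1. ∎

## 3. Complements

### 3.1 Choice in all finite types

**Theorem 4.** *The model $M$ satisfies $\mathsf{QF\text{-}AC}^{\sigma,\tau}$ for all $\sigma,\tau$. Hence $\mathsf Z_2^\omega$ with the full scheme $\mathsf{QF\text{-}AC}$ does not prove $\mathsf{NIN}$.*

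We reduce each witness to one of lower type. The argument is Grilliot's trick [3] at higher types, in the spirit of Hartley [4].

*Proof.* Given $e\in L$ and an arbitrary $d\in\mathbb N$, a machine can decide whether $d\prec e$, where this includes the assertion $d\in L$. Indeed, let $\varphi_c$ be $0$ on $\{d,e\}$ and $1$ elsewhere. By (b), $p(\langle1,c\rangle)$ is the first member of $L\cap\{d,e\}$, and this differs from $e$ exactly when $d\prec e$.

Let $J(f)$ be the $\prec$-first index of $f$. Equality on $M_1$ is decidable by (C), so $J\in M_2$ by Lemma 3. Write $\mathbf 0$ for the zero function. For $X\in M_2$ and $f\in M_1$, put
$$\pi^X_0(f)=\begin{cases}\mathbf 0&\text{if $X(\varphi_d)=0$ for some $d\prec J(f)$},\\ f&\text{otherwise.}\end{cases}$$
The relation "$d\prec J(f)$ and $X(\varphi_d)=0$" is decidable: test the second conjunct only if the first holds. By (C), decidable relations are closed under number quantifiers. So $(X,f)\mapsto\pi_0^X(f)$ is in $M$.

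If $X$ has no zero, then $\pi_0^X$ is the identity. Otherwise, let $e\in L$ be first with $X(\varphi_e)=0$. Then $\pi^X_0=s\circ J$, where $s\in M_{0\to1}$ is given by $s(d)=\varphi_d$ if $d\preceq e$, and $s(d)=\mathbf 0$ for all other $d$.

We lift this to higher types. For $X\in M_2$ and any $s\in M_{0\to1}$, define
$$\pi_n^X:M_{n+1}\to M_{n+1},\qquad i_n^s:M_n\to M_{n+1},\qquad j_n^s:M_{n+1}\to M_n$$
by $i_0^s=s$, $j_0^s=J$, and
$$\pi^X_{n+1}(G)=G\circ\pi^X_n,\qquad i^s_{n+1}(H)=H\circ j^s_n,\qquad j^s_{n+1}(G)=G\circ i^s_n .$$
For each $n$, these maps are in $M$, also as functions of $X$ and $s$. By induction on $n$, if $X$ has no zero then $\pi^X_n$ is the identity, and otherwise $\pi^X_n=i^s_n\circ j^s_n$ for the particular $s$ above.

**Claim.** *Every nonempty decidable $B\subseteq M_{n+1}$ has an element of the form $i_n^s(H)$, with $s\in M_{0\to1}$ and $H\in M_n$.*

Suppose not, and fix $G\in B$. Then $X$ has no zero if and only if $\pi^X_n(G)\in B$. The latter condition is decidable, so $M$ satisfies $(\exists^3)$. By Theorem 1(2), $M$ satisfies $\mathsf{NIN}$, contrary to Step 4. This proves the claim.

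We now use the standard coding of types [6, §4.2]: every finite product of types of level at most $n$ is a retract of the pure type $n$, by maps given by closed terms. It therefore suffices to prove $\mathsf{QF\text{-}AC}^{\sigma,n}$ for $n\ge1$. The case $n=1$ is Step 4.

For the induction step, suppose that $M$ satisfies $\forall x\,\exists G^{n+1}A(x,G)$. By the claim, it satisfies
$$\forall x\,\exists s^{0\to1}\,\exists H^n\,A(x,i^s_n(H)).$$
Code $(s,H)$ as one object of type $n$. By $\mathsf{QF\text{-}AC}^{\sigma,n}$, witnesses $s_x,H_x$ can be chosen by functions in $M$. Then $x\mapsto i_n^{s_x}(H_x)$ is the required choice function. ∎

### 3.2 Collisions cannot be computed

**Theorem 5** ([7, Theorem 4.1]). *Suppose that $N$ assigns to every $Y:[0,1]\to\mathbb N$ two distinct reals of $[0,1]$ with the same $Y$-value. Then $N$ is not S1–S9 computable in any functional $F$ of type 2.*

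*Proof.* Build $M$ with the map $f\mapsto\lambda n.F(f)$ added to the $F_k$. Then $F{\restriction}M_1\in M_2$. Extend the injection $Y$ of Step 4 to all of $\mathbb N^{\mathbb N}$: put $\tilde Y(x)=Y(x')$ if $x=_{\mathbb R}x'$ for some $x'\in M_1$, and $\tilde Y(x)=0$ otherwise.

If a Kleene computation has only $F$, $\tilde Y$ and numbers as arguments, then so do all its subcomputations. By the ordinary recursion theorem, there is a machine $U$ that follows Kleene's schemes, keeping $F$ and $\tilde Y$ as symbols. At the application scheme S8, it forms an index for
$$n\mapsto U(\text{the $n$-th immediate subcomputation}),$$
and applies to this index a code of $F{\restriction}M_1$ or of $Y$, as appropriate.

By induction on terminating Kleene computations, $U$ returns the correct value. At S8, the induction hypothesis says exactly that the index is total and codes the correct argument.

Hence every function that is S1–S9 computable in $F$ and $\tilde Y$ lies in $M_1$. If $N$ were computable in $F$, both reals of $N(\tilde Y)$ would lie in $M_1$. But $\tilde Y$ takes different values on distinct reals of $M_1$. ∎

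### 3.3 Bijections

Let $\mathsf{NBI}$ say that there is no bijection from $[0,1]$ to $\mathbb N$.

**Theorem 6** ([7, §3.3.1]). *$\mathsf Z_2^\omega$ does not prove $\mathsf{NBI}$.*

We use only that $(\mathbb N,M_1)$ is a countable elementary submodel of the standard model. As in [7], the bijection is built in layers. The type structure follows the pattern of Spanier's quasi-topologies [9].

*Proof.* Define sets $W_\sigma$ and *tame* sequences by recursion on $\sigma=\sigma_1\to\dots\to\sigma_r\to0$, where $r\ge0$. A sequence $(\Phi_n)$ of functions $W_{\sigma_1}\times\dots\times W_{\sigma_r}\to\mathbb N$ is tame if
$$n\mapsto\Phi_{a(n)}(x^1_n,\dots,x^r_n)$$
belongs to $M_1$ for all $a\in M_1$ and all tame sequences $(x^i_n)_n$ of type $\sigma_i$. Let $W_\sigma$ consist of those $\Phi$ whose constant sequence is tame. That is, $\Phi$ must send tuples of tame sequences, termwise, to elements of $M_1$.

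Then $W_0=\mathbb N$ and $W_1=M_1$. A sequence $(f_n)$ of type 1 is tame exactly when $\langle n,m\rangle\mapsto f_n(m)$ is in $M_1$, and likewise for functions of several numerical arguments. Here we take the pairing function to be bijective.

Since $M_1$ is closed under composition, tame sequences are closed under reindexing by elements of $M_1$. It follows that their terms lie in $W$, and that they are closed under termwise application. Hence $W$ is closed under application and contains $K$ and $S$. Extensionality and induction hold as in Step 2.

By elementarity, $M_1$ is closed under second-order definability. So $W$ contains the arithmetic operations, $R_0$, and the functionals required by (C). For the same reason it contains the functional $\mu$ that returns the least zero of $f$, or $0$ if there is none. This gives $\mathsf{QF\text{-}AC}^{1,0}$. Thus $W$ satisfies $\mathsf Z_2^\omega$.

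List the tame sequences of reals in $[0,1]$ as $u^0,u^1,\ldots$. Recursively choose tame sequences $v^k$ of pairwise distinct reals in $[0,1]$ such that, up to $=_{\mathbb R}$:

- no term of $v^k$ occurs in $v^0,\dots,v^{k-1}$;
- every term of $u^k$ occurs in one of $v^0,\dots,v^k$.

A sequence with these properties exists in the standard model, since $[0,1]$ is uncountable. By elementarity, a tame one exists.

Every $x\in M_1$ representing a real in $[0,1]$ satisfies $x=_{\mathbb R}v^k_m$ for exactly one pair $(k,m)$. Put $Z(x)=\langle k,m\rangle$, and put $Z(x)=0$ outside $[0,1]$. Then $Z$ is a bijection from the unit interval of $W$ onto $\mathbb N$.

If $(x_n)$ is tame, its terms in $[0,1]$ all occur in a single $u^k$. So $n\mapsto Z(x_n)$ is arithmetical in $(x_n),v^0,\dots,v^k$, and therefore lies in $M_1$. Hence $Z\in W_2$, and $\mathsf{NBI}$ fails in $W$. ∎

## References

1. A. Bauer, *An injection from the Baire space to natural numbers*, Math. Structures Comput. Sci. 25 (2015).
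2. E. Faber and J. van Oosten, *Effective operations of type 2 in PCAs*, Computability 5 (2016); arXiv:1408.4984.
3. T. J. Grilliot, *On effectively discontinuous type-2 objects*, J. Symbolic Logic 36 (1971).
4. J. P. Hartley, *The countably based functionals*, J. Symbolic Logic 48 (1983).
5. U. Kohlenbach, *Higher order reverse mathematics*, in: Reverse Mathematics 2001, Lecture Notes in Logic 21, ASL, 2005.
6. J. Longley and D. Normann, *Higher-Order Computability*, Springer, 2015.
7. D. Normann and S. Sanders, *On the uncountability of ℝ*, J. Symbolic Logic 87 (2022); arXiv:2007.07560. Numbering follows the arXiv version.
8. D. Normann and S. Sanders, *The uncountability of the reals and the Axiom of Choice*, arXiv:2602.05558 (2026).
9. E. Spanier, *Quasi-topologies*, Duke Math. J. 30 (1963).
10. A. S. Troelstra (ed.), *Metamathematical Investigation of Intuitionistic Arithmetic and Analysis*, Lecture Notes in Mathematics 344, Springer, 1973.
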